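# A short proof of the structure theorem for the Proj of a divisorial filtration in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky proved that the Proj of the Rees algebra of a $\mathbb Q$-divisorial filtration on a two-dimensional normal excellent local ring is obtained from a resolution by deleting a stable base locus and contracting the remaining curves of degree zero. We give a short proof from textbook facts about ample divisors and proper morphisms. The main point is that, on the resolution, every effective nef divisor has the same support as a base point free divisor. The proof also allows real coefficients.

## 1. The theorem

Throughout, $(R,\mathfrak m,k)$ is a two-dimensional normal Noetherian local domain with fraction field $K$, and $\pi:X\to\operatorname{Spec}R$ is a projective birational morphism with $X$ regular and integral. Thus $\Gamma(X,\mathcal O_X)=R$, the map $\pi$ is an isomorphism away from $\mathfrak m$, and the closed fibre $X_0$ is connected of dimension at most one. The finitely many one-dimensional components of $X_0$ are the *exceptional curves*. An $\mathbb R$-divisor $D$ is *nef* if $D\cdot E\ge0$ for every exceptional curve $E$.

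Let $\Delta$ be an effective $\mathbb R$-divisor with $-\Delta$ nef. Put
$$I_n=\Gamma(X,\mathcal O_X(-\lceil n\Delta\rceil))=\{f\in K^*:\operatorname{div}f\ge n\Delta\}\cup\{0\},$$
$$S=\bigoplus_{n\ge0}I_nt^n,\qquad Z=\operatorname{Proj}S.$$
When $R$ is excellent, every divisorial filtration has this form (see §5.1).

By a *form* we mean an element $s=ft^d$ with $d\ge1$ and $0\ne f\in I_d$. Put
$$D_s=\operatorname{div}f-d\Delta,\qquad X_s=X\setminus\operatorname{Supp}D_s,$$
$$B=\bigcap_s\operatorname{Supp}D_s,\qquad U=X\setminus B=\bigcup_sX_s.$$
If $n_0\Delta$ is integral, then $B$ is the stable base locus of $\mathcal O_X(-n_0\Delta)$. Indeed, the $D_s$ with $n_0\mid d$ are the zero divisors of the nonzero sections of its powers, and replacing $s$ by $s^{n_0}$ does not change $\operatorname{Supp}D_s$.

**Theorem 1.** *Let $T$ be the union of the exceptional curves $E$ with $E\not\subset B$ and $\Delta\cdot E=0$.*

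*(a) $T$ is disjoint from $B$.*

*(b) There is a natural proper birational $R$-morphism $\varphi:U\to Z$ with $\varphi_*\mathcal O_U=\mathcal O_Z$. It is the contraction of $T$: it maps the connected components of $T$ to distinct closed points and restricts to an isomorphism $U\setminus T\to Z\setminus\varphi(T)$.*

*(c) $Z$ is a normal integral $R$-scheme of finite type, birational to $\operatorname{Spec}R$.*

For $R$ excellent and $\Delta$ rational, this is Cutkosky's theorem [2, Theorem 1.2]. The algebra $S$ itself need not be Noetherian.

### Previous proofs

Russo first proved that $Z$ is normal and of finite type, and that it is proper over $R$ exactly when $S$ is finitely generated. I rely on the account of his work in [2, Theorem 1.3 and the discussion after it]. He proves a relative form of a theorem of Zariski: $\Gamma(X\setminus\operatorname{Supp}D,\mathcal O_X)$ is finitely generated for every effective divisor $D$. He then applies it to the sets $X_s$ and deduces that $\varphi$ is proper.

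Cutkosky's proof [2, §§8–11] shows that open parts of the blowups of the $I_n$ stabilize to an open subscheme of $Z$. To show that this is all of $Z$, he uses the analytic spread, rank two valuations and Riemann–Roch. He also uses bounds on fixed components and on $H^1$ from [1]. These are the two proofs recorded in [3], which shows that the Proj can fail to be Noetherian in dimension three.

Schröer proved the analogous finiteness theorem for proper normal surfaces over a field [10, Theorem 6.2]. His criterion for an open set to be proper over its affine hull [10, Proposition 3.2] builds a suitable boundary divisor by induction and then applies the Fujita–Zariski semiampleness theorem [4, Theorem 1.10]. His version over a local base [11, proof of Theorem 2.2] uses completion, contractions over complete rings, Chevalley's affineness theorem and again Fujita–Zariski.

### What is new

The contribution is the direct proof of Lemma 2, which gives the properness of $\varphi$ and the finite generation of the charts of $Z$ in one step. We write down an ample divisor $P-N$ in which $P$ and $N$ are effective and *disjoint*, and $P$ has the required support. A multiple of $P$ is then visibly base point free.

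The proof of Theorem 1 is complete in §§2–4. It uses no result of [1] or [2]. It needs neither Zariski's finiteness theorem nor the Fujita–Zariski theorem, and no contractibility criterion, cohomological estimate, induction or negative definiteness. It also covers real coefficients, a case I have not seen stated. Section 5 derives the relative Zariski theorem and the other main results of [2] as consequences.

Several ideas are borrowed. The map $\varphi$ is Grothendieck's [5, §3.7], and Russo and Schröer also study it chart by chart. Subtracting an exceptional divisor from a large multiple of a nef divisor to make it ample is the classical device behind Kodaira's lemma; see for instance [10, proof of Theorem 3.4].

## 2. Standard facts

We use four textbook facts. Intersection numbers are degrees over $k$, extended linearly to $\mathbb R$-divisors.

**(F1)** Let $E$ be an exceptional curve. Principal divisors have degree zero on $E$. If $D$ is effective and $E\not\subset\operatorname{Supp}D$, then $D\cdot E\ge0$, with equality if and only if $E$ is disjoint from $\operatorname{Supp}D$.

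**(F2)** An integral divisor on $X$ is ample if and only if it has positive degree on every exceptional curve. This combines the criterion on the projective curve $X_0$ [8, Proposition 7.5.5] with the fact that ampleness on a fibre extends over a neighbourhood in the base [6, 4.7.1].

**(F3)** If $V$ is proper over a Noetherian ring $A$, then $\Gamma(V,\mathcal O_V)$ is a finite $A$-module [6, 3.2.1].

**(F4)** Let $\psi:V\to W$ be a proper morphism of Noetherian schemes with $\psi_*\mathcal O_V=\mathcal O_W$. Then its fibres are connected, and it is an isomorphism over any open set where its fibres are finite [6, 4.3.2 and 4.4.2].

We also make two elementary observations. Each prime divisor of $X$ lies over a nonzero prime of $R$. Hence every $\mathbb R$-divisor on $X$ is $\le\operatorname{div}a$ for some $0\ne a\in R$. In particular $I_1\ne0$. Next, since $X$ is normal, every effective $\mathbb R$-divisor $D$ satisfies
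$$\Gamma(X\setminus\operatorname{Supp}D,\mathcal O_X)=\{g\in K^*:\operatorname{div}g+nD\ge0\text{ for some }n\ge1\}\cup\{0\}.\tag{1}$$

## 3. The key lemma

**Lemma 2.** *Let $D$ be an effective nef $\mathbb R$-divisor on $X$. Put $V=X\setminus\operatorname{Supp}D$ and $A=\Gamma(V,\mathcal O_X)$. Then $\operatorname{Supp}D$ is the support of an effective base point free divisor, $A$ is a finitely generated $R$-algebra, and $V\to\operatorname{Spec}A$ is proper.*

*Proof.* Choose an ample divisor $H$ and $0\ne a\in R$ with $\operatorname{div}a\ge H$. Then $G=\operatorname{div}a-H$ is effective and $-G$ is ample. Let $G_0$ be the part of $G$ supported on the exceptional curves $E$ with $D\cdot E=0$. For $m\gg0$,
$$(mD-G_0)\cdot E>0\quad\text{for every exceptional curve }E.\tag{2}$$
This is clear if $D\cdot E>0$. If $D\cdot E=0$, then $E$ is not a component of the effective divisor $G-G_0$, so $-G_0\cdot E\ge-G\cdot E>0$.

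By (F1), each component of $G_0$ is either contained in $\operatorname{Supp}D$ or disjoint from it. For $m\gg0$ we can therefore write
$$mD-G_0=P-N,$$
where $P$ and $N$ are effective, $\operatorname{Supp}P=\operatorname{Supp}D$, and $N$ is the part of $G_0$ disjoint from $\operatorname{Supp}D$.

The finitely many strict inequalities $(P-N)\cdot E>0$ survive a small change of the positive coefficients of $P$. So we may assume that $P$ is rational. By (F2), after multiplying $P$ and $N$ by a positive integer, both are integral and $\mathcal O_X(P-N)$ is generated by global sections $g_1,\dots,g_r\in K$.

Regard $1,g_1,\dots,g_r$ as sections of $\mathcal O_X(P)$. The section $1$ generates this sheaf exactly on $X\setminus\operatorname{Supp}P=V$. The $g_i$ generate it on $X\setminus\operatorname{Supp}N$. These two open sets cover $X$. Thus $P$ is base point free, and we obtain an $R$-morphism
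$$h=(1:g_1:\dots:g_r):X\to\mathbb P^r_R\qquad\text{with}\qquad h^{-1}(\mathbb A^r_R)=V.$$

Since $X$ is proper over $R$, the map $h$ is proper, and so is its restriction $V\to\mathbb A^r_R$. By (F3), $A$ is finite over $R[x_1,\dots,x_r]$. Finally, $V\to\operatorname{Spec}A$ is proper, because its composite with the separated morphism $\operatorname{Spec}A\to\mathbb A^r_R$ is proper. ∎

## 4. Proof of Theorem 1

**The morphism.** Let $s=ft^d$ be a form. The inequality $\operatorname{div}g+nD_s\ge0$ says precisely that $gf^n\in I_{nd}$. So (1) gives
$$\Gamma(X_s,\mathcal O_X)=\bigcup_{n\ge1}f^{-n}I_{nd}=S_{(s)}.\tag{3}$$
This defines morphisms $X_s\to\operatorname{Spec}S_{(s)}=D_+(s)$. They glue to a morphism $\varphi:U\to Z$, because $X_s\cap X_{s'}=X_{ss'}$ and all restriction maps are inclusions of subrings of $K$.

Let $s'$ be a form of degree $d'$. Inside $D_+(s')$, the set $D_+(s)$ is the nonvanishing locus of the function $s^{d'}/s'^{\,d}$. On $X_{s'}$ this function has divisor $d'D_s$. Hence
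$$\varphi^{-1}(D_+(s))=X_s.\tag{4}$$

**Properness and (c).** The divisor $D_s$ is effective, and it is nef because $D_s\cdot E=-d\,\Delta\cdot E$. By Lemma 2 and (3), $S_{(s)}$ is finitely generated over $R$ and $X_s\to D_+(s)$ is proper. The sets $D_+(s)$ cover $Z$. So (3) and (4) show that $\varphi$ is proper and $\varphi_*\mathcal O_U=\mathcal O_Z$.

The scheme $Z$ is integral because $S$ is a domain. By (3), the rings $S_{(s)}$ are normal and lie between $R$ and $K$. Thus $Z$ is normal, and both $\varphi$ and $Z\to\operatorname{Spec}R$ are birational. Being closed and dominant, $\varphi$ is surjective. Hence $Z$ is quasi-compact, and so of finite type over $R$.

**Proof of (a).** Let $E$ be a component of $T$, and choose $s$ with $E\not\subset\operatorname{Supp}D_s$. Since $D_s\cdot E=0$, (F1) gives $E\subset X_s\subset U$.

**The contraction.** Such a curve $E$ is projective over $k$ and maps into the affine scheme $D_+(s)$. So $\varphi(E)$ is a closed point.

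Conversely, suppose that a fibre $F=\varphi^{-1}(z)$ has more than one point. It lies in a fibre of $\pi$, hence in $X_0$. By (F4) it is connected, so it has positive dimension and is infinite. It therefore contains a closed point of $X_0$, which shows that $\kappa(z)$ is finite over $k$. So $F$ is proper over $k$, and hence closed in $X_0$. Being connected, it is a union of exceptional curves.

Choose $s$ with $z\in D_+(s)$. By (4), each of these curves $E$ lies in $X_s$. Thus $E\not\subset B$ and $d\,\Delta\cdot E=-D_s\cdot E=0$. Hence $F\subset T$.

The fibres with more than one point are therefore exactly the connected components of $T$. By (F4), $\varphi$ is an isomorphism over $Z\setminus\varphi(T)$. This proves (b). ∎

## 5. Consequences

Nothing in this section is needed for Theorem 1.

### 5.1. Real divisorial filtrations and the relative Zariski theorem

Since real coefficients are allowed, the following simple form of Zariski decomposition suffices. The construction is the usual one by asymptotic orders of vanishing, as in [9, Chapter III].

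**Lemma 3.** *For every $\mathbb R$-divisor $C$ on $X$ there is an $\mathbb R$-divisor $C'\ge C$ such that $-C'$ is nef and, for all $f\in K^*$ and $n\ge1$,*
$$\operatorname{div}f\ge nC\iff\operatorname{div}f\ge nC'.$$

*Proof.* Let $C'$ be the coefficientwise infimum of the divisors $\frac1n\operatorname{div}f$ that are $\ge C$. There is at least one such divisor, so $C'$ has finite support. The inequality $C'\ge C$ and the equivalence are immediate.

Let $E$ be an exceptional curve. Let $c$ be its coefficient in one of the effective divisors $\frac1n\operatorname{div}f-C'$. By (F1), $-C'\cdot E\ge c\,(E\cdot E)$. Since $c\ge0$ can be made arbitrarily small, $-C'\cdot E\ge0$. ∎

Suppose that $R$ is excellent. Let $\nu_1,\dots,\nu_q$ be distinct normalized divisorial valuations of $R$, let $a_i\ge0$ be real, and put
$$I_n=\{f\in R:\nu_i(f)\ge na_i\text{ for all }i\}.$$
By resolution of singularities [7], there is an $X$ as in §1 on which each $\nu_i$ is the order along a prime divisor $F_i$. Lemma 3, applied to $C=\sum a_iF_i$, gives a divisor $\Delta=C'$ representing this filtration. *So Theorem 1 applies to every $\mathbb R$-divisorial filtration on $R$.*

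We also recover the theorem on which Russo's proof rests.

**Corollary 4.** *For every effective divisor $D$ on $X$, the $R$-algebra $\Gamma(X\setminus\operatorname{Supp}D,\mathcal O_X)$ is finitely generated.*

*Proof.* Apply Lemma 3 to $C=-D$ and put $D'=-C'$. Then $D'$ is nef, and taking $f=1$ shows that it is effective. By (1), the complements of $D$ and $D'$ have the same ring of regular functions. Apply Lemma 2 to $D'$. ∎

### 5.2. Finite generation and centres of valuations

We return to the setting of §1. For rational $\Delta$, the next result gives Russo's criterion [2, Theorem 1.3].

**Corollary 5.** *The following are equivalent: (i) $S$ is a finitely generated $R$-algebra; (ii) $Z$ is proper over $R$; (iii) $B=\emptyset$.*

*Proof.* If (i) holds, then $Z$ is projective over $R$. If (ii) holds, then $U$ is proper over $R$. It is then closed in $X$, so $U=X$.

Assume (iii). Finitely many sets $X_{s_i}$ cover $X$. After taking powers, the $s_i=f_it^d$ have a common degree. On $X_{s_i}$ we have $d\Delta=\operatorname{div}f_i$. So $d\Delta$ is integral and $I_d\mathcal O_X=\mathcal O_X(-d\Delta)$.

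For every coherent sheaf $\mathcal F$ on $X$, the module $\bigoplus_n\Gamma(X,I_d^n\mathcal F)$ is finite over the Rees algebra $R[I_dt^d]$ [6, 3.3.2]. Taking $\mathcal F=\mathcal O_X(-\lceil j\Delta\rceil)$ for $0\le j<d$ shows that $S$ is finite over $R[I_dt^d]$. ∎

The next result gives [2, Theorem 1.5].

**Corollary 6.** *For a valuation $v$ of $K$ that is nonnegative on $R$, the following are equivalent: (i) $v$ has a centre on $Z$; (ii) the centre of $v$ on $X$ lies in $U$; (iii) the set $\{v(I_n)/n:n\ge1\}$ has a least element.*

*Proof.* The valuative criterion for the proper birational morphism $\varphi$ gives (i)⇔(ii).

For (i)⇔(iii) we argue as in [2, §10]. Condition (i) says that $S_{(s)}\subset\mathcal O_v$ for some form $s=ft^d$. By (3), this means that $v(I_{nd})\ge nv(f)$ for all $n$. Such an $f\in I_d$ exists exactly when $v(I_{nd})\ge nv(I_d)$ for all $n$. Since $d\,v(I_n)\ge v(I_{nd})$, this holds exactly when $v(I_d)/d$ is the least element in (iii). ∎

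### 5.3. The closed fibre

Let $Z_0=\operatorname{Proj}(S/\sqrt{\mathfrak mS})$, and let $\ell=\dim S/\mathfrak mS$ be the analytic spread. For an exceptional curve $E$ with coefficient $\delta_E$ in $\Delta$, define the homogeneous prime ideal
$$P_E=\bigoplus_{n\ge0}\{f\in I_n:\operatorname{ord}_Ef>n\delta_E\}\,t^n.$$
If $E\subset B$, then $P_E=\mathfrak m\oplus S_+$. Otherwise, by (4), $P_E$ is the image under $\varphi$ of the generic point of $E$. We obtain the trichotomy of [2, Theorem 1.1 and Corollary 1.4].

**Corollary 7.** *The scheme $Z_0$ is quasi-projective over $k$, and exactly one of the following holds.*

- *$\ell=0$. Then $Z_0=\emptyset$, $\sqrt{\mathfrak mS}=\mathfrak m\oplus S_+$, and $S$ is not finitely generated.*
- *$\ell=1$. Then a positive integer multiple of $\Delta$ is principal, $Z=\operatorname{Spec}R$, $\sqrt{\mathfrak mS}$ is prime, and $S$ is finitely generated.*
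- *$\ell=2$. Then $Z_0$ has pure dimension one. The minimal primes of $\mathfrak mS$ are the $P_E$ with $E\not\subset B$ and $\Delta\cdot E<0$. They are distinct and satisfy $\dim S/P_E=2$.*

*Proof.* Finitely many sets $D_+(s)$, with the $s$ of a common degree $d$, cover $Z$. So $\mathcal O_Z(d)$ is invertible and ample. As $Z$ is of finite type, it is quasi-projective over $R$.

Let $z\in Z_0$ correspond to the prime $Q$. We claim that
$$\dim S/Q=1+\dim\overline{\{z\}}.$$
For $\ge$, extend a chain of relevant homogeneous primes by $\mathfrak m\oplus S_+$. For $\le$, note that the $k$-domain $S/Q$ has transcendence degree $1+\operatorname{trdeg}_k\kappa(z)=1+\dim\overline{\{z\}}$.

The minimal primes of $\mathfrak mS$ are homogeneous. If $Z_0=\emptyset$, the only one is $\mathfrak m\oplus S_+$. Then $\ell=0$ and $Z$ is not proper over $R$, so Corollary 5 gives the first case. If $Z_0\ne\emptyset$, the minimal primes are the generic points of $Z_0$, and $\ell=1+\dim Z_0$.

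Suppose that $Z_0$ has an isolated point $z\in D_+(s)$. The nonempty fibre $\varphi^{-1}(z)$ is open in $X_0$. It is also closed in $X_0$, being proper over $k$. As $X_0$ is connected, $X_0\subset X_s$. Every nonempty closed subset of $X$ meets $X_0$, so $D_s=0$. Hence a multiple of $\Delta$ is principal, $B=\emptyset$, and $Z=D_+(s)=\operatorname{Spec}R$. This is the second case.

Otherwise $Z_0=\varphi(U\cap X_0)$ is nonempty and has no isolated point, so it has pure dimension one. By Theorem 1(b), its generic points correspond bijectively to the exceptional curves not contained in $B\cup T$. This is the third case. ∎
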